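\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\bbC{\mathbb C}
\newcommand\GG{\mathfrak G}
\newcommand\fS{\mathfrak S}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\tcP{\widetilde{\mathcal P}}
\newcommand\sK{\mathsf K}
\newcommand\sP{\mathsf P}
\newcommand\cl{\mathsf c}
\newcommand\bW{\overline W}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gd{\delta}
\newcommand\gf{\varphi}
\newcommand\gs{\sigma}
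\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\title[Invariant subspaces and subgraph counts]
{Invariant subspaces of $L^q([0,1]^m)$ and quasi-random subgraph counts with two classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson determined the closed subspaces of symmetric functions in $L^2([0,1]^m)$ that are invariant under the measure-preserving bijections of $[0,1]$. We determine all closed invariant subspaces of $L^q([0,1]^m)$, with no symmetry assumption and for every $0\le q\le\infty$. The answer changes at $q=1$.

We then study the case of the associated quasi-randomness problem that has remained open, where copies of a graph $F$ are counted across two complementary vertex classes. Janson's conjecture that such counts force quasi-randomness is known to be false. We prove it at all sufficiently high densities for every $F$ with at least $22$ non-isolated vertices. Outside one balanced case, we list all the exceptions at high densities, and we solve the problem for complete graphs at every density.
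\end{abstract}

\maketitle

\section{Introduction}

Janson \cite{J26} recently found all closed subspaces of symmetric functions in $L^2([0,1]^m)$ that are invariant under the group $\GG$ of measure-preserving bijections of $[0,1]$. This confirmed a conjecture from his paper with S\'os \cite{JS}. He applied the result to properties of graph sequences that prescribe the number of copies of a graph $F$ with $m_i$ vertices in the $i$th of $r$ disjoint vertex classes of given sizes. We continue both parts of that work.

Our first purpose is to remove the restrictions from Janson's main theorem. Theorem~\ref{T1} describes the closed invariant subspaces of $L^q([0,1]^m)$ for all $0\le q\le\infty$, without symmetry. For $q\ge1$ they correspond to sequences of representations of the groups $\fS_0,\dots,\fS_m$. For $q<1$ exactly those sequences survive that are closed under a natural contraction. As a consequence we obtain the nonsymmetric version of Janson's analysis, which is asked for in \cite[Section 7.1]{J26}.

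The Hilbert space case is close to known representation theory. Neretin \cite{Neretin} studied the unitary representations of $\GG$ through bistochastic measures, and related Schur--Weyl dualities appear in \cite{NS}. We claim no novelty for $q=2$, and our proof for $q\ge1$ uses the same device, which goes back to Brown \cite{Brown}. For $q<1$ there is neither duality nor averaging, and a different argument is needed.

Our second purpose concerns quasi-randomness. Janson conjectured \cite[Conjecture 6.7]{J26} that the symmetrized counts are quasi-random properties whenever $r>1$ and $e(F)>1$. Wang, Wang and Yue \cite{WWY} proved this for $r\ge3$. They also gave a counterexample with $r=2$ and $F=\sK_3$, and left the classification for two complementary classes open. We show that for two classes the answer depends on the density $p$, through a threshold. Theorem~\ref{T2} shows that the conjecture is true for $p$ close to $1$ for every $F$ with at least $22$ non-isolated vertices. It also lists all the exceptions for $p$ close to $1$, unless the problem is \emph{doubly balanced}, meaning that both the host graph and $F$ are split into equal halves. Theorem~\ref{T3} treats complete graphs for all $p$, again outside the doubly balanced case.

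We do not obtain the full two-class classification for all $F$ and all $p$. Section~\ref{Sfurther} says what remains open.

\section{Notation and background}

\subsection{General notation}

Let $I=[0,1]$ and $[m]=\{1,\dots,m\}$, and let $e_k(b)$ be the $k$th elementary symmetric polynomial in a vector $b$. The complete graph and the path on $n$ vertices are $\sK_n$ and $\sP_n$.

Let $L^q=L^q(I^m)$, with complex scalars. We give $L^0$ the topology of convergence in measure and $L^\infty$ the weak$^*$ topology. For a map $\gf:I\to I$, put $f^\gf(x)=f(\gf(x_1),\dots,\gf(x_m))$. A subspace $M$ is \emph{invariant} if $f^\gf\in M$ for all $f\in M$ and $\gf\in\GG$.

Every $f\in L^1$ has a unique Hoeffding decomposition $f=\sum_{S\subseteq[m]}f_S$, where $f_S$ depends only on the variables in $S$ and has integral zero in each of them. The \emph{mixed difference} of a function $h$ on $I^k$ is
\[
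\Delta h(y,y')=\sum_{T\subseteq[k]}(-1)^{k-|T|}h(y_T,y'_{[k]\setminus T}).
\]
It vanishes if $h$ does not depend on one of its variables, and its integral over $y'$ is $h_{[k]}(y)$. Thus $h_{[k]}=0$ if and only if $\Delta h=0$ a.e.

\subsection{Subgraph counts and graphons}

Fix a graph $F$ on $[m]$ with $e=e(F)\ge1$ edges, a map $\cl:[m]\to[r]$ with fibres of sizes $m_1,\dots,m_r\ge1$, numbers $\ga_1,\dots,\ga_r>0$ with $\sum\ga_i\le1$, and $p\in(0,1)$.

\begin{definition}
A sequence of graphs $G$ with $|G|\to\infty$ has the property $\cP$ if the following holds uniformly for disjoint vertex sets $V_1,\dots,V_r$ with $|V_i|=\lfloor\ga_i|G|\rfloor$: the number of labelled copies of $F$ with each vertex $v$ in $V_{\cl(v)}$ is $p^e\prod_i|V_i|^{m_i}+o(|G|^m)$. The property $\tcP$ is defined in the same way, with the count averaged over all labellings of $F$.
\end{definition}

For a graphon $W$, let $\Psi_{F,W}(x)=\prod_{uv\in E(F)}W(x_u,x_v)$ and $t(F,W)=\int\Psi_{F,W}$. By \cite[Lemma 3.3]{J26}, $\cP$ characterizes $p$-quasi-random sequences if and only if $W=p$ is the only graphon for which $f=\Psi_{F,W}-p^e$ satisfies
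\begin{equation}\label{null}
\int_{A_{\cl(1)}\times\dots\times A_{\cl(m)}}f=0
\quad\text{for all disjoint $A_1,\dots,A_r\subseteq I$ with $|A_i|=\ga_i$.}
\end{equation}
The same holds for $\tcP$, with $f$ replaced by its symmetrization. We work with graphons from now on.

The property $\tcP$ is quasi-random if $\sum\ga_i<1$ \cite[Corollary 5.6]{J26}, and if $r\ge3$ and $e>1$ \cite[Theorem 1.2]{WWY}. The latter result extends earlier work on the case $r=m$ in \cite{SY,HL,JS}. The functions satisfying \eqref{null} were described by Hatami, Hatami and Li \cite{HHL} for $r=m$, and for symmetric $f$ and $r=2$. Janson \cite[Theorem 5.5]{J26} described them for symmetric $f$ and any $r$.

\section{Subspaces invariant under measure-preserving bijections}

For $0\le k\le m$, let $\cJ_k$ be the set of injections $[k]\to[m]$, and let $R_k=\bbC^{\cJ_k}$. An injection $\gb:[k]\to[l]$ defines a linear map $\gb^*:R_l\to R_k$ by
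\[
(\gb^*u)_\iota=\sum_{\kappa\in\cJ_l:\ \kappa\circ\gb=\iota}u_\kappa .
\]

\begin{definition}
A \emph{system} is a sequence $U=(U_0,\dots,U_m)$ of subspaces $U_k\subseteq R_k$ such that $\gb^*U_k\subseteq U_k$ for all $\gb\in\fS_k$. It is \emph{hereditary} if $\gb^*U_l\subseteq U_k$ for all injections $\gb:[k]\to[l]$.
\end{definition}

We attach two kinds of $R_k$-valued functions to $f$. For $f\in L^1$ and $y\in I^k$, let $(H_kf)_\iota(y)$ be the value of $f_{\iota([k])}$ when $x_{\iota(j)}=y_j$ for all $j$. For $f\in L^0$, $y,y'\in I^k$ and $z\in I^{m-k}$, define $(D_kf)_\iota(y,y',z)$ as follows. Take the mixed difference of $f$ at $(y,y')$ in the variables $x_{\iota(1)},\dots,x_{\iota(k)}$, give the other variables the values $z_1,\dots,z_{m-k}$, and average over the $(m-k)!$ ways of doing so. For $f\in L^1$,
\begin{equation}\label{DH}
H_kf(y)=\int D_kf(y,y',z)\,dy'\,dz .
\end{equation}

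\begin{theorem}\label{T1}
\leavevmode
\begin{enumerate}
\item[(i)] Let $1\le q\le\infty$. The closed invariant subspaces of $L^q(I^m)$ are the spaces
\[
M^q(U)=\{f\in L^q:\ H_kf\in U_k\text{ a.e., for }0\le k\le m\},
\]
where $U$ is a system.
\item[(ii)] Let $0\le q<1$. The closed invariant subspaces of $L^q(I^m)$ are the spaces
\[
M^q(U)=\{f\in L^q:\ D_kf\in U_k\text{ a.e., for }0\le k\le m\},
\]
where $U$ is a hereditary system.
\end{enumerate}
In both cases $U$ is determined by $M^q(U)$.
\end{theorem}

The proof is in Section~\ref{Spf}.

\begin{remark}
As a representation of $\fS_k$, the space $R_k$ consists of $\binom mk$ copies of the regular representation. By (i), the irreducible closed subspaces for $q\ge1$ correspond to the irreducible subrepresentations of the spaces $R_k$.

The subspaces of symmetric functions arise when each $U_k$ is $0$ or is spanned by the all-one vector. For $q=2$ this is the description in \cite[Theorem 4.4]{J26}. Such a system is hereditary only if the indices $k$ with $U_k\ne0$ form an initial segment. So for $q<1$, the $2^{m+1}$ subspaces of symmetric functions reduce to a chain of $m+2$.
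\end{remark}

For $u\in R_k$ and functions $g_1,\dots,g_k$ on $I$, put
\[
\Phi_u(g_1,\dots,g_k)(x)=\sum_{\iota\in\cJ_k}u_\iota\prod_{j=1}^kg_j(x_{\iota(j)}).
\]
The proof of (i) shows that the system belonging to $M$ is
\begin{equation}\label{Uk}
U_k=\Bigl\{u:\ \Phi_u(g_1,\dots,g_k)\in M\text{ for all step functions $g_j$ with $\textstyle\int g_j=0$}\Bigr\}.
\end{equation}

\section{Applications to subgraph count properties}

Let $Z=\{z\in\bbC^r:\sum\ga_iz_i=0\}$ if $\sum\ga_i=1$, and let $Z=\bbC^r$ otherwise.

\begin{corollary}\label{Cnull}
The functions $f\in L^1$ that satisfy \eqref{null} form the space $M^1(U)$, where $U_k$ consists of all $u\in R_k$ such that
\begin{equation}\label{poly}
\sum_{\iota\in\cJ_k}u_\iota\prod_{j=1}^kz^j_{\cl(\iota(j))}=0
\qquad\text{for all }z^1,\dots,z^k\in Z.
\end{equation}
\end{corollary}

\begin{proof}
These functions form a closed invariant subspace, so \eqref{Uk} applies. The integral in \eqref{null} of $\Phi_u(g_1,\dots,g_k)$ is $\prod_i\ga_i^{m_i}$ times the sum in \eqref{poly}, where $z^j_i=\ga_i^{-1}\int_{A_i}g_j$. As $g_j$ runs over the step functions with integral zero, $z^j$ runs over $Z$.
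\end{proof}

\emph{In the rest of this section and in the next one, $r=2$ and $\ga_1+\ga_2=1$.} Define $\lambda_k$ and the set $\cK$ of \emph{bad} integers by
\[
\sum_k\lambda_kt^k=(1+\ga_2t)^{m_1}(1-\ga_1t)^{m_2},
\qquad \cK=\{k\in[m]:\lambda_k=0\}.
\]
For a graphon $W$, let $\psi_k=\sum_{\iota\in\cJ_k}(H_k\Psi_{F,W})_\iota$. This is a symmetric function on $I^k$, and we put $\psi_k=0$ for $k>m$. The all-one vector satisfies \eqref{poly} exactly when $\lambda_k=0$. Hence, as in \cite{HHL,J26}, $W$ has the property $\tcP$ if and only if
\begin{equation}\label{cond}
t(F,W)=p^e\qquad\text{and}\qquad\psi_k=0\quad\text{for all }k\ge1\text{ with }k\notin\cK .
\end{equation}

The \emph{doubly balanced} case is $m_1=m_2$ and $\ga_1=\frac12$.

\begin{lemma}\label{LK}
We have $m\notin\cK$, and one of the following holds.
\begin{enumerate}
\item[(a)] $1,2\notin\cK$.
\item[(b)] $1\in\cK$ and $2,3\notin\cK$.
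\item[(c)] The problem is doubly balanced, and $\cK$ consists of the odd numbers in $[m]$.
\item[(d)] $2\in\cK$ and $1,3,4\notin\cK$.
\item[(e)] $m_1=m_2=3$, $\ga_1=(5\pm\sqrt5)/10$, and $\cK=\{2,4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\lambda_m\ne0$. Let $A=m_1\ga_2-m_2\ga_1$ and $d=\ga_2-\ga_1$. Logarithmic differentiation gives
\begin{equation}\label{rec}
(k+1)\lambda_{k+1}=(A-kd)\lambda_k-\ga_1\ga_2(m-k+1)\lambda_{k-1}.
\end{equation}
Since $\lambda_0=1$, no two consecutive integers are bad. If $1\in\cK$, then $A=0$ and $3\lambda_3=-2d\lambda_2$. This gives (b) if $d\ne0$, and (c) if $d=0$.

It remains to consider $2,4\in\cK$, so that $m\ge5$. By \eqref{rec}, this happens exactly when $A=3d$ and $6d^2=m\ga_1\ga_2$. The first equation says that $m_i-3=(m-6)\ga_i$ for $i=1,2$. This is impossible for $m=5$, and for $m=6$ we obtain (e). If $m\ge7$, then $x=m_1-3$ and $y=m_2-3$ are positive integers, say $x\ge y$, with
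\[
6(x-y)^2=xy(x+y+6).
\]
Hence $y\le5$. As a quadratic in $x$, this equation has discriminant $y^2(y^2+60y+180)$. But $241$, $304$, $369$, $436$ and $505$ are not squares.
\end{proof}

\section{Which of the bad cases fail?}

If $W$ satisfies \eqref{cond} for $p$ and $0<a<1$, then $aW$ satisfies it for $ap$. Hence there is a threshold $p^*\in[0,1]$, depending only on $F$ and $\cK$, such that $\tcP$ is quasi-random for $p>p^*$ and is not for $p<p^*$. Let $F_0$ be $F$ with its isolated vertices deleted, and let $n=|F_0|$.

\begin{theorem}\label{T2}
Let $r=2$ and $\ga_1+\ga_2=1$.
\begin{enumerate}
\item[(i)] Outside the doubly balanced case, $p^*=1$ if and only if one of the following holds:
\begin{enumerate}
\item[(X1)] $n=2$, and $1$ or $2$ is bad;
\item[(X2)] $n=3$, and $2$ is bad;
\item[(X3)] $m_1=m_2=3$, $\ga_1=(5\pm\sqrt5)/10$, and $F$ has a component of odd order.
\end{enumerate}
\item[(ii)] In the doubly balanced case, $p^*<1$ if $n\ge22$, and also if $F_0=\sK_n$ with $n\ge4$. On the other hand, $p^*=1$ if $n\le3$, and if $F_0$ is $\sP_4$ or the disjoint union $\sK_2\cup\sP_3$.
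\end{enumerate}
\end{theorem}

For a given $F$ there are finitely many possible sets $\cK$. Together with the results quoted in Section 2, this gives the following.

\begin{corollary}
Let $F$ have at least $22$ non-isolated vertices. There is $p_0(F)<1$ such that $\tcP$ is quasi-random for all $p>p_0(F)$, all $r\ge2$, and all choices of the $m_i$ and $\ga_i$.
\end{corollary}

\begin{theorem}\label{T3}
Let $F=\sK_m$ with $m\ge3$, and let $r=2$ and $\ga_1+\ga_2=1$. Outside the doubly balanced case, $\tcP$ is quasi-random for every $p\in(0,1)$, with the single exception $m=3$, $\cK=\{2\}$.
\end{theorem}

The exception is the counterexample in \cite[Proposition 1.7]{WWY}.

\subsection{Preliminaries and two examples}

Isolated vertices do not affect $t(F,W)$ or $\psi_k$, so we compute these from $\Psi=\Psi_{F_0,W}$. Let $d_v$ be the degrees in $F_0$. Let $Q_k(y)$ be the sum, over all injections $\iota:[k]\to V(F_0)$, of the integral of $\Psi$ with the \emph{roots} $x_{\iota(j)}=y_j$ kept fixed. Then $\psi_k=(Q_k)_{[k]}$, so $\psi_k=0$ if and only if $\Delta Q_k=0$ a.e.

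If $h$ is bounded and $\int h=0$, then
\begin{equation}\label{gen}
\int\Psi(x)\prod_v\bigl(1+th(x_v)\bigr)\,dx=t(F,W)+\sum_{k\ge1}\frac{t^k}{k!}\int\psi_k\,h^{\otimes k}.
\end{equation}
Suppose that $W$ has two types, and that the first has measure $\mu$. Then $t(F,W)=\pi(\mu)$ for a polynomial $\pi$. By \eqref{gen}, $\psi_k=0$ if and only if $\pi^{(k)}(\mu)=0$. When $\mu=\frac12$, we let $\gs(y)=\pm1$ denote the type of $y$.

The next two examples, together with Theorem~\ref{T2}, show that $0<p^*<1$ can occur.

\begin{example}
Let $F$ be the star with four leaves, $(m_1,m_2)=(4,1)$ and $\ga_1=\frac15$. Then $\cK=\{4\}$. For $W=p(1+\tau\,\gs\otimes\gs)$ and $h=\gs$, the integral in \eqref{gen} is
\[
p^4\bigl(1+(4\tau+6\tau^2)t^2+(4\tau^3+\tau^4)t^4\bigr).
\]
Taking $\tau=-\frac23$ gives $p^*\ge\frac35$. This counterexample even has edge density $p$.
\end{example}

\begin{example}\label{EK4}
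Let $F=\sK_4$ in the doubly balanced case. Take two types, with the values $\frac12$ and $w$ inside the types and the value $1$ between them. The equation $\pi^{(4)}=0$ reads $w^6-4w^3+3w=\frac{31}{64}$, and it has a root in $(0.16,0.17)$. For this root,
\[
\tfrac1{12}\pi''(0)=\tfrac w2-2w^3+w^6>0>\tfrac w2-\tfrac{15}{64}=\tfrac1{12}\pi''(1).
\]
So $\pi''(\mu)=0$ for some $\mu\in(0,1)$, and $p^*>0$.
\end{example}

We also need a way to pass from a.e.\ identities to finite matrices. The following lemma plays the role that Petrov's removal lemma has in \cite[Section 5]{JS}. Say that a symmetric $j\times j$ matrix $(w_{il})$ \emph{occurs} in $W$ if the following holds for all $N$ and $\eps>0$: there is a set of positive measure of arrays $(y_{i,s})\in I^{j\times N}$ such that $|W(y_{i,s},y_{l,s'})-w_{il}|<\eps$ whenever $(i,s)\ne(l,s')$.

\begin{lemma}\label{Locc}
For a.e.\ $(z_1,\dots,z_j)$, some matrix with off-diagonal entries $W(z_i,z_l)$ occurs in $W$.
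\end{lemma}

\begin{proof}
Let each $(z_i,z_l)$ with $i\ne l$ be a Lebesgue point of $W$, and fix $N$ and $\eps$. Choose a large fixed number of random points in a short interval around each $z_i$. If the intervals are short enough, then with positive probability all values of $W$ between the $i$th and $l$th clusters are within $\eps$ of $W(z_i,z_l)$, for all $i\ne l$. Colour the pairs inside each cluster by $\lfloor W/\eps\rfloor$. By Ramsey's theorem, each cluster contains a monochromatic $N$-set. One of the finitely many choices of these sets and colours has positive probability, and it gives diagonal entries for this $N$ and $\eps$. Take a limit point as $N\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{High densities}

For $0<\theta<1$ and $0\le\gamma\le1$, consider two types with the value $\theta^2(1-\gamma)$ inside the first, $1$ inside the second, and $\theta$ between them. The corresponding polynomial is
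\begin{equation}\label{corner}
\pi_{\theta,\gamma}(\mu)=\sum_{A\subseteq V(F_0)}\mu^{|A|}(1-\mu)^{n-|A|}\,\theta^{\sum_{v\in A}d_v}(1-\gamma)^{e(A)},
\end{equation}
where $e(A)$ is the number of edges inside $A$. Put $b_v=1-\theta^{d_v}$. Expanding the last factor as a sum over edge sets $H$, we obtain
\begin{equation}\label{corner2}
\pi_{\theta,\gamma}(-t)=\sum_{H\subseteq E(F_0)}(-\gamma)^{|H|}\prod_{v\in V(H)}(-t\theta^{d_v})\prod_{v\notin V(H)}(1+b_vt).
\end{equation}

The terms where $H$ is a matching form the polynomial $\sum c_kt^k$ in \eqref{match} of the appendix, with $\kappa_{uv}=\gamma\theta^{d_u+d_v}$. Every other $H$ with at most four vertices is connected. The sum of $(-\gamma)^{|H|}$ over the connected $H$ with a given vertex set of size $j$ is zero or has sign $(-1)^{j-1}$. Indeed, following Penrose \cite{Penrose}, order the edges and group the $H$ by their minimal spanning tree; each group contributes $(-\gamma)^{j-1}$ times a power of $1-\gamma$. Consequently,
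\begin{equation}\label{compare}
[t^2]\,\pi_{\theta,\gamma}(-t)=c_2,\qquad [t^k]\,\pi_{\theta,\gamma}(-t)\le c_k\quad(k=3,4).
\end{equation}

In the next two proofs we consider a sequence of non-constant graphons $W$ that satisfy the stated identities and have $t(F,W)\to1$, and we derive a contradiction. We suppress the index of the sequence. All estimates are uniform outside null sets, and implicit constants depend only on $F$. Let $\bW(y)=\int W(y,z)\,dz$ and $\eta=1-\int W$. Note that $\eta\le1-t(F,W)\to0$.

Once we know that $\norm{1-W}_\infty\to0$, we use the Hoeffding decomposition
\begin{equation}\label{log}
\log W(y,z)=a+g(y)+g(z)+\Gamma(y,z),\qquad\eps=\norm g_\infty,\quad\gd=\norm\Gamma_\infty .
\end{equation}
Here $a,\eps,\gd\to0$. Expanding the exponential gives
\begin{align}
\exp(-ea)\,\psi_1&=2e\,g+O(\eps^2+\gd^2),\label{p1}\\
\exp(-ea)\,\psi_2&=2e\,\Gamma+2e_2(d)\,g\otimes g+O(\eps^3+\eps\gd+\gd^2),\label{p2}
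\end{align}
where $d=(d_v)$.

\begin{lemma}\label{LA}
Assume one of the following: $k=1$; or $k=3$ and $n\ge3$; or $k=4$ and $n\ge22$; or $k=4$ and $F_0=\sK_n$ with $n\ge4$. If $\psi_2=\psi_k=0$ and $t(F,W)$ is close enough to $1$, then $W$ is constant.
\end{lemma}

\begin{proof}
\step{Step 1: every row of $W$ is almost constant.}
The identity $\psi_2=0$ says that
\[
Q_2(y,z)=(n-1)\bigl(Q_1(y)+Q_1(z)\bigr)-n(n-1)t(F,W).
\]
On both sides, replace $W$ by $1$ on all edges that do not meet the root $y$. The error is $O(\eta+1-\bW(z))$. With $\theta=\bW(y)$, the left side becomes $\sum_v\bigl((n-1-d_v)\theta^{d_v}+d_v\theta^{d_v-1}W(y,z)\bigr)$, and the right side becomes $(n-1)\sum_v\theta^{d_v}$. Hence
\begin{equation}\label{row}
\bigl(W(y,z)-\theta\bigr)\sum_vd_v\theta^{d_v-1}=O\bigl(\eta+1-\bW(z)\bigr).
\end{equation}
It follows that $\theta^n\int|W(y,z)-\theta|\,dz=O(\eta)$. The integral is also at most $2\theta$. Therefore it tends to $0$, uniformly in $y$.

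\step{Step 2: there are no exceptional vertices.}
Suppose that, along a subsequence, the essential infimum of $\bW$ tends to some $\theta<1$. Choose $y_1,\dots,y_4$, depending on $W$ and avoiding the relevant null sets, such that $\bW(y_i)\to\theta$. We may assume that $W(y_i,y_l)\to w_{il}$ for $i\ne l$.

Place some of the $y_i$ at a set $A$ of roots. By Step 1, the rooted integral of $\Psi$ converges. In the limit, an edge inside $A$ contributes the corresponding $w_{il}$, an edge with one end in $A$ contributes $\theta$, and every other edge contributes $1$. With $b_v=1-\theta^{d_v}>0$, we get $\psi_1(y_1)\to-\sum_vb_v$. This is a contradiction if $k=1$. Further,
\[
0=\tfrac12\psi_2(y_i,y_l)\to e_2(b)+(w_{il}-\theta^2)\sum_{uv\in E(F_0)}\theta^{d_u+d_v-2},
\]
where $0^0=1$. Thus $\theta>0$, and all the $w_{il}$ equal $\theta^2(1-\gamma)$, where $\gamma\in(0,1]$ is the number for which $c_2=0$ in \eqref{compare}. By \eqref{corner}, we now have
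\[
\psi_k(y_1,\dots,y_k)\to\pi_{\theta,\gamma}^{(k)}(0).
\]
This limit is non-zero by \eqref{compare} and Lemma~\ref{Lmatch}, which is a contradiction.

Hence $\bW\to1$ uniformly, and \eqref{row} gives $\norm{1-W}_\infty\to0$.

\step{Step 3: small perturbations.}
By \eqref{p2}, $\gd=O(\eps^2)$ and
\[
\Gamma=-\kappa\,g\otimes g+O(\eps^3),\qquad\kappa=e_2(d)/e .
\]
As $W$ is not constant, $\eps>0$. If $k=1$, this contradicts \eqref{p1}. Otherwise, write
\[
\exp(-ea)\Psi=\prod_v\exp\bigl(d_vg(x_v)\bigr)\prod_{uv\in E(F_0)}\exp\Gamma(x_u,x_v),
\]
and expand each factor as $1$ plus a remainder. A term with $i$ vertex remainders and $j$ edge remainders is $O(\eps^{i+2j})$, and it depends on at most $i+2j$ variables. So, up to $O(\eps^{k+1})$, the only terms that contribute to $\psi_k$ are those where $i+2j=k$ and the chosen vertices and edges are disjoint. This gives
\[
\exp(-ea)\,\psi_k=k!\,c_k\,g^{\otimes k}+O(\eps^{k+1}),
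\]
where $c_k$ is as in \eqref{match} with $b_v=d_v$ and all $\kappa_{uv}=\kappa$. Lemma~\ref{Lmatch} shows that $c_k\ne0$. Since $\norm{g^{\otimes k}}_\infty=\eps^k$, this contradicts $\psi_k=0$.
\end{proof}

\begin{lemma}\label{LB}
Assume either that $k=4\le n$, or that $k=n=6$ and all components of $F_0$ have even order. If $\psi_1=\psi_3=\psi_k=0$ and $t(F,W)$ is close enough to $1$, then $W$ is constant.
\end{lemma}

\begin{proof}
Suppose first that $F_0$ is a matching. Then \eqref{gen} equals $(a_0+a_1t+a_2t^2)^e$, where $a_0=\int W>0$, $a_1=2\int\bW h$ and $a_2=\int W\,h\otimes h$. The coefficient of $t$ gives $a_1=0$, and then the coefficient of $t^k$ gives $a_2=0$. This holds for every $h$, so $W$ is constant.

We may therefore assume that the number $N$ of paths $\sP_3$ in $F_0$ is positive. The number $N'$ of triangles is at most $N/3$.

\step{Step 1: $W\to1$ uniformly.}
Since $\psi_1=0$, we have $n\,t(F,W)=Q_1(y)\le n\bW(y)$. So $\bW\to1$ uniformly, and in rooted integrals we may ignore all edges that do not join two roots. With $X_{il}=1-W(y_i,y_l)$, we obtain
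\begin{align*}
0=\psi_3(y)&=2N(X_{12}X_{13}+X_{12}X_{23}+X_{13}X_{23})-6N'X_{12}X_{13}X_{23}+o(1)\\
&\ge2NX_{12}X_{13}+o(1).
\end{align*}
Thus $\norm{1-W}_\infty\to0$. By \eqref{p1}, $\eps=O(\gd^2)$, and so $\gd>0$.

\step{Step 2: two types.}
The function $\Gamma$ is an average of mixed differences of $\log W$. By Lemma~\ref{Locc}, there is therefore a $4\times4$ matrix occurring in $W$ whose entries have logarithms $\ell_{il}$ with
\[
|\ell_{13}-\ell_{23}-\ell_{14}+\ell_{24}|\ge\gd/2 .
\]
Put $D_{il}=\ell_{ii}+\ell_{ll}-2\ell_{il}$. The left side equals $\frac12|D_{14}+D_{23}-D_{13}-D_{24}|$, so $|D_{il}|\ge\gd/4$ for some $i\ne l$. Index the corresponding $2\times2$ submatrix by $\gs,\gs'=\pm1$, and write the logarithms of its entries as
\[
a'+\xi(\gs+\gs')+\tau\gs\gs' .
\]
Then $|\tau|\ge\gd/16$, and $a'-a$, $\xi$ and $\tau$ are all $O(\gd)$.

\step{Step 3: mixed differences.}
We evaluate $\Delta Q_j(y,y')=0$, for $j=3$ and $j=k$, at arrays that approximate this submatrix arbitrarily well. The points $y_i$ have type $+1$, and the points $y_i'$ have type $-1$.

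Write $W=\exp(a)(1+Y)$. Then $Y=O(\gd)$ and $\int Y(y,z)\,dz=O(\gd^2)$. Expand $\exp(-ea)Q_j$ as a sum over edge sets $H$. The term of $H$ is $O(\gd^{|H|})$, and $\Delta$ annihilates it unless $H$ covers all the roots. If $H$ is a star with $i$ leaves whose vertices are exactly the roots, then its mixed difference is
\begin{equation}\label{star}
2^i\bigl((\xi+\tau)^i-(\xi-\tau)^i\bigr)+O(\gd^{i+1}).
\end{equation}

Let $j=3$. If two disjoint edges cover the roots, then one endpoint is not a root, and the term is $O(\gd^3)$. So only the paths matter, and \eqref{star} gives $\xi\tau=O(\gd^3)$. Hence $\xi=O(\gd^2)$.

Let $j=k=4$. If $F_0$ has two disjoint edges, then $\exp(-ea)\Delta Q_4$ is a fixed positive multiple of $\tau^2$, plus $O(\gd^3)$. Otherwise $F_0$ is a star with at least three leaves. Then, by \eqref{star}, it is a fixed positive multiple of $\tau(3\xi^2+\tau^2)$, plus $O(\gd^4)$. In both cases it is non-zero.

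Let $j=k=n=6$. Now all vertices are roots, and $\Delta Q_6$ is a positive multiple of
\[
2^{-6}\sum_{\gs\in\{\pm1\}^6}\Bigl(\prod_v\gs_v\Bigr)\exp\Bigl(\xi\sum_vd_v\gs_v\Bigr)\prod_{uv\in E(F_0)}(1+\gs_u\gs_v\tanh\tau).
\]
This is an even function of $\xi$. The quadratic term in $\xi$ is $O(\xi^2\tau^2)$, since four vertices must be covered by edges, and the higher terms are $O(\xi^4)$. So the expression equals
\[
\sum_H(\tanh\tau)^{|H|}+O(\gd^6),
\]
where the sum is over the spanning subgraphs $H$ with all degrees odd. All components of $F_0$ have even order, so such an $H$ exists. A smallest one is a forest and has at most five edges. Hence the expression is non-zero.

In every case we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We apply \eqref{cond} in the five cases of Lemma~\ref{LK}. In cases (a), (b) and (c), use Lemma~\ref{LA} with $k=1$, $3$ and $4$, respectively. In cases (d) and (e), use Lemma~\ref{LB} with $k=4$ and $6$. This gives all the claims that $p^*<1$.

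It remains to give counterexamples for $p$ arbitrarily close to $1$. For $n=2$ they are in \cite[Example 6.10]{J26}.

For (X2) and (X3), take $W$ proportional to $1+\tau\,\gs\otimes\gs$ with $\tau\ne0$ small, as in the triangle example of \cite{WWY}. Then $\pi$ is symmetric about $\frac12$, so $\psi_k=0$ for odd $k$. This settles (X2). In (X3), a component of odd order contributes a factor to $\pi$ whose degree is even, and thus smaller than its order. So $\psi_6=0$ as well.

Consider the doubly balanced case. If $n=3$, we need only $\psi_2=0$. Take $g=\eps\gs$ and $\Gamma=-\kappa\eps^2\gs\otimes\gs$ in \eqref{log}, with $\eps$ small. By \eqref{p2} and the intermediate value theorem, $\psi_2=0$ for some $\kappa$ near $e_2(d)/e$. Then scale $W$.

If $F_0$ is $\sP_4$ or $\sK_2\cup\sP_3$, we need $\psi_2=\psi_4=0$, and we use \eqref{corner}. The equation $\pi''_{\theta,\gamma}(0)=0$ has the simple root
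\[
\gamma(\theta)=e_2(b)\Big/\sum_{uv\in E(F_0)}\theta^{d_u+d_v},
\]
which decreases with $\theta$. At $\theta=\frac34$ it equals $\frac{59}{99}$ and $\frac{26}{45}$ for the two graphs, respectively. Put $\gb_j=1-\theta^j$. By \eqref{corner2}, $\pi^{(4)}_{\theta,\gamma}(0)/24$ equals, respectively,
\begin{gather*}
\gb_1^2\gb_2^2-\gamma(2\theta^3\gb_1\gb_2+\theta^4\gb_1^2)+\gamma^2(\theta^6-2\theta^5\gb_1)-\gamma^3\theta^6,\\
\gb_1^4+4\gb_1^3\gb_2-\gamma\bigl(\theta^2(\gb_1^2+2\gb_1\gb_2)+6\theta^3\gb_1^2\bigr)+2\gamma^2(\theta^5-\theta^4\gb_1).
\end{gather*}
Take $\gamma=\gamma(\theta)$. At $\theta=\frac34$ these expressions are negative, approximately $-0.071$ and $-0.046$. As $\theta\to1$ they are asymptotic to $\frac{10}9(1-\theta)^4$ and $\frac{11}9(1-\theta)^4$, so they are positive at some $\theta_1\in(\frac34,1)$.

For small $\mu>0$, the implicit function theorem gives a continuous solution $\gamma\in(0,1)$ of $\pi''_{\theta,\gamma}(\mu)=0$ on $[\frac34,\theta_1]$, close to $\gamma(\theta)$. Along this solution, $\pi^{(4)}_{\theta,\gamma}(\mu)$ changes sign. This yields a non-constant graphon with $\psi_2=\psi_4=0$. Finally, $t(F,W)\ge(1-\mu)^n\to1$ as $\mu\to0$.
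\end{proof}

\subsection{Complete graphs}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $W$ satisfy \eqref{cond}. Note that $\Psi$ is now symmetric.

\step{Case 1: $1,2\notin\cK$.}
This case follows from the theorem of Li and Liu \cite{LL} on rooted densities, and we recall their entropy argument. The integral of $\Psi$ with two roots $y,z$ equals $p^e$, and it is at most $W(y,z)$. So $\log W$ is bounded. The function $\Psi-p^e$ is orthogonal to all functions of two variables, whence
\[
\int(\Psi-p^e)(\log\Psi-\log p^e)=0 .
\]
Thus $\sum_{u<v}\log W(x_u,x_v)$ is constant. Taking Hoeffding components shows that $W$ is constant.

\step{Case 2: $1$ or $2$ is bad.}
We claim that $m-1\notin\cK$. The equation $\lambda_{m-1}=0$ means that $\ga_1=m_2/m$. In that case $\lambda_1=m_1-m_2$, which vanishes only in the doubly balanced case. Moreover, by \eqref{rec}, $\lambda_2=0$ would give $(m_1-m_2)^2(m-1)=m_1m_2$, that is, $m^2=(m_1-m_2)^2(4m-3)$. Then $4m-3$ divides $16m^2-(4m-3)(4m+3)=9$. So $m=3$, which is the excluded case. This proves the claim.

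Thus $\psi_m=\psi_{m-1}=0$, and all mixed differences of $\Psi$ in $m-1$ variables vanish a.e. By continuity, they also vanish for every matrix $(w_{il})$ that occurs in $W$. Hence
\begin{equation}\label{deg}
\sum_{i_1,\dots,i_m}\prod_v\mu_{i_v}\prod_{u<v}w_{i_ui_v}
\quad\text{has degree at most $m-2$ on }\sum_i\mu_i=1 .
\end{equation}
For a $2\times2$ matrix, this says that $-1$ is a multiple zero of
\[
Z(z)=\sum_k\binom mk\,w_{11}^{\binom k2}\,w_{12}^{k(m-k)}\,w_{22}^{\binom{m-k}2}\,z^k .
\]
We show that then
\begin{equation}\label{dich}
w_{11}=w_{22}=w_{12}\qquad\text{or}\qquad w_{11}=w_{22}=0 .
\end{equation}

If some entry is zero, then $Z$ has at most two terms, and $-1$ is a multiple zero only if $Z=0$. This gives the second alternative. Otherwise $Z(z)=w_{22}^eZ_m\bigl((w_{12}/w_{22})^{m-1}z\bigr)$, where
\[
Z_m(z)=\sum_k\binom mk\rho^{\binom k2}z^k,\qquad\rho=w_{11}w_{22}/w_{12}^2 .
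\]
If $\rho=1$, we get the first alternative. So it suffices to show that $Z_m$ has only simple zeros when $\rho\ne1$. We have
\[
Z_m'(z)=mZ_{m-1}(\rho z),\qquad Z_m(z)=Z_{m-1}(z)+zZ_{m-1}(\rho z).
\]

At a multiple zero $z$, both $z$ and $\rho z$ would be zeros of $Z_{m-1}$. For $\rho>1$ this is impossible. Indeed, the Lee--Yang theorem \cite{LY} says that the zeros of $\sum_k\binom Nk a^{k(N-k)}z^k$ lie on the unit circle when $0<a\le1$, and so all zeros of $Z_{m-1}$ have the same modulus.

For $\rho<1$ we use induction on $m$. Suppose that $Z_{m-1}$ has the zeros $-s_1,\dots,-s_{m-1}$, with $s_1>0$ and $s_{i+1}>s_i/\rho$. Then $Z_m(-s)$ has sign $(-1)^i$ at both $s=s_i$ and $s=s_i/\rho$. Hence it vanishes in $(0,s_1)$, in each $(s_i/\rho,s_{i+1})$, and in $(s_{m-1}/\rho,\infty)$. These $m$ zeros again have consecutive ratios larger than $1/\rho$. This proves \eqref{dich}.

Finally, apply Lemma~\ref{Locc} to $z_1,\dots,z_{m+2}$ with $\Psi(z_1,\dots,z_m)>0$. By \eqref{dich}, all diagonal entries of the resulting matrix are equal. Suppose that they are zero. Then, for the first $m$ indices, the polynomial in \eqref{deg} is a positive multiple of $\mu_1\cdots\mu_m$, which has degree $m$. So they are not zero, and \eqref{dich} gives $W(z_{m+1},z_{m+2})=W(z_1,z_2)$. By Fubini's theorem, $W$ is constant.
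\end{proof}

\section{Further comments}\label{Sfurther}

In the doubly balanced case, Theorem~\ref{T2} does not decide whether $p^*=1$ for most graphs with $4\le n\le21$. The number $22$ comes from Lemma~\ref{Lmatch}, and we do not expect it to be optimal. The main question left open is the following.

\begin{problem}
Is $p^*=0$ whenever $e(F)$ exceeds some absolute constant?
\end{problem}

For complete graphs, only the doubly balanced case with $m\ge6$ remains. Example~\ref{EK4} shows that this case fails for $m=4$ and small $p$.

Corollary~\ref{Cnull} reduces the nonsymmetric property $\cP$ to explicit linear conditions on the Hoeffding components of $\Psi_{F,W}$. We do not know whether $\cP$ is always quasi-random when $r\ge3$. This holds for $r=m$ by \cite[Theorem 1.4]{WWY}.

\section{Proof of Theorem \ref{T1}}\label{Spf}

Let $B_{N,i}=[(i-1)/N,i/N)$. Let $E_N$ be the space of functions on $I$ that are constant on each $B_{N,i}$, and let $E_N^0$ be the subspace with integral zero. Let $\Pi_N$ be the conditional expectation onto $E_N$. By a \emph{step function} we mean an element of some $E_N$ or $E_N^{\otimes m}$. All the spaces $M^q(U)$ are clearly closed and invariant.

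\subsection{The case $q\ge1$}

Let $M$ be a closed invariant subspace. For a linear operator $A$ on $E_N^0$, put $T_Ag=\int g+A(\Pi_Ng-\int g)$.

\begin{lemma}\label{LT}
If $f\in M$, then $T_A^{\otimes m}f\in M$ for every $A$.
\end{lemma}

\begin{proof}
The operator $T_A$ has a step kernel $\tau(x,y)$, both of whose marginals equal $1$. Suppose first that $A$ is real and small, so that $\tau\ge0$. For each $j$, there is an interval exchange $\gf_j\in\GG$ such that
\[
|B\cap\gf_j^{-1}(B')|=\int_{B\times B'}\tau
\]
for all intervals $B,B'$ of the partition into $2^jN$ equal parts. To construct it, cut each $B$ into subintervals of these lengths and translate them to disjoint positions in the respective $B'$.

If $f$ and $g$ are step functions for one of these partitions, then $\int gf^{\gf_j}=\int g\,T_A^{\otimes m}f$ for large $j$. All the operators involved are contractions on every $L^q$. By approximation, $\int gf^{\gf_j}\to\int g\,T_A^{\otimes m}f$ holds first for $f,g\in L^2$, and then for $f\in L^q$ and $g\in L^{q'}$, where $q'$ is the conjugate exponent. Since $M$ is weakly closed (weak$^*$ closed if $q=\infty$), we get $T_A^{\otimes m}f\in M$.

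Finally, $A\mapsto T_A^{\otimes m}f$ is a polynomial map into a finite-dimensional space. So the conclusion extends to all $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Define $U$ by \eqref{Uk}. It is a system, as we see by permuting the $g_j$.

Let $f\in M$ and $g_j,h_j\in E_N^0$ for $j\in[k]$. Apply Lemma~\ref{LT} with $Ag=\sum_jt_jh_j\int gg_j$. The coefficient of $t_1\cdots t_k$ in $T_A^{\otimes m}f$ is
\[
\Phi_u(h_1,\dots,h_k),\qquad\text{where}\quad u=\int H_kf\cdot(g_1\otimes\dots\otimes g_k).
\]
This coefficient lies in $M$. Since $N$ and the $h_j$ are arbitrary, $u\in U_k$. Since the $g_j$ are arbitrary and $H_kf$ has integral zero in each variable, $H_kf\in U_k$ a.e. Thus $M\subseteq M^q(U)$.

Conversely, let $f\in M^q(U)$, and let $(g_i)$ be a real orthonormal basis of $E_N^0$. Then
\begin{equation}\label{expand}
\Pi_N^{\otimes m}f=\sum_{k=0}^m\frac1{k!}\sum_{i_1,\dots,i_k}\Phi_{u(i)}(g_{i_1},\dots,g_{i_k}),
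\end{equation}
where $u(i)=\int H_kf\cdot(g_{i_1}\otimes\dots\otimes g_{i_k})\in U_k$. This function lies in $M$, and it tends to $f$ as $N\to\infty$. So $M=M^q(U)$.

For uniqueness, let $\int g_j=0$ for all $j$. Then $H_l\Phi_u(g_1,\dots,g_k)=0$ for $l\ne k$, and
\[
H_k\Phi_u(g_1,\dots,g_k)(y)=\sum_{\gs\in\fS_k}\prod_jg_j(y_{\gs(j)})\cdot(\gs^{-1})^*u .
\]
If the $g_j$ are real and orthonormal, then the integral of this against $g_1\otimes\dots\otimes g_k$ is $u$. Hence every system $U$ is recovered from $M^q(U)$ by \eqref{Uk}.
\end{proof}

\subsection{The case $q<1$}

Let $\omega(t)=t^q$ if $q>0$, and let $\omega(t)=t\wedge1$ if $q=0$. The functional $\norm f=\int\omega(|f|)$ is subadditive, and it defines the topology of $L^q$. Let $M$ be a closed invariant subspace.

We first note that $f^\gf\in M$ whenever $f\in M$ and $\gf$ is measure-preserving and piecewise affine, even if $\gf$ is not injective. Indeed, choose interval exchanges $\gf_N$ with $\gf_N^{-1}(B_{N,i})=\gf^{-1}(B_{N,i})$ a.e.\ for all $i$. Then $\norm{f^{\gf_N}-f^\gf}$ is at most twice the distance from $f$ to $E_N^{\otimes m}$, and this tends to $0$.

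Averages are not available, so we use samples instead. For $y=(y_{i,s})\in I^{N\times m}$, let $f_y$ be the step function whose value on $B_{N,i_1}\times\dots\times B_{N,i_m}$ is
\begin{equation}\label{fy}
\frac1{m!}\sum_{\gs\in\fS_m}f(y_{i_1,\gs(1)},\dots,y_{i_m,\gs(m)}).
\end{equation}

\begin{lemma}\label{Lsample}
If $f\in M$, then $f_y\in M$ for a.e.\ $y\in I^{N\times m}$.
\end{lemma}

\begin{proof}
Apply Lebesgue's differentiation theorem to $\omega(|f-c|)$ for a countable dense set of constants $c$. It follows that a.e.\ $x$ satisfies
\begin{equation}\label{leb}
\int_{I^m}\omega\bigl(|f(x+\gd\xi)-f(x)|\bigr)\,d\xi\to0\qquad\text{as }\gd\to0 .
\end{equation}
Fix $y$ in the open cube such that all the points in \eqref{fy} have this property. Fix a small $\gd>0$, and put $J_{i,s}=[y_{i,s},y_{i,s}+\gd]$.

\step{Step 1: some measure-preserving maps.}
Cut $I$ into $\nu$ intervals of length $\eta$, called \emph{pieces}, and $m$ intervals of length $\eta/\gd$, called \emph{reservoirs}. We will let $\nu\to\infty$, and then $\eta=O(1/\nu)$. For a piece $a$, let $i(a)$ be the index of the interval $B_{N,i}$ that contains its left endpoint.

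Start from the map that sends every piece and every reservoir affinely onto $I$. Given a piece, a reservoir and an interval $J$ of length $\gd$, we \emph{switch} the pair to $J$ as follows. The piece is instead mapped affinely onto $J$. The reservoir is instead mapped by the increasing piecewise affine map whose image measure has density $\frac\eta\gd(1+\gd-\mathbf 1_J)$. The image measure of the pair is unchanged, so the map remains measure-preserving.

Let $S=\{a_1<\dots<a_s\}$ be a set of $s\le m$ pieces, and let $\chi:S\to[m]$ be injective. Pair $a_l$ with the $l$th reservoir. For $S'\subseteq S$, let $\gf(S,S',\chi)$ be the map obtained by switching the pair of each $a\in S'$ to $J_{i(a),\chi(a)}$. Define
\[
f_\nu=\sum_{|S|\le m}\mathbb E_\chi\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}f^{\gf(S,S',\chi)},
\]
where $\mathbb E_\chi$ is the average over the injections $\chi$. Then $f_\nu\in M$. The inner sum vanishes at $x$ unless, for every $l\le s$, some coordinate of $x$ lies in $a_l$ or in the $l$th reservoir.

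\step{Step 2: the main cells.}
A \emph{cell} is a product of $m$ factors, each of which is a piece or a reservoir. Call it a \emph{main cell} if its factors are distinct pieces $a$, each contained in $B_{N,i(a)}$.

Consider a main cell, and let $S_0$ be its set of pieces. Only the sets $S\subseteq S_0$ contribute on this cell. The restriction of a uniformly random injection is again uniformly random, so $\mathbb E_\chi f^{\gf(S,S',\chi)}$ depends only on $S'$ there. By M\"obius inversion, $f_\nu=\mathbb E_\chi f^{\gf(S_0,S_0,\chi)}$ on the cell.

Rescale the cell to $I^m$, with coordinate $\xi$. Then $f_\nu$ is given by \eqref{fy} with $\gd\xi$ added to each argument of $f$. By \eqref{leb}, the total contribution of the main cells to $\norm{f_\nu-f_y}$ tends to $0$ as $\gd\to0$, uniformly in $\nu$.

\step{Step 3: the other cells.}
Keep $\gd$ fixed. The other cells have total measure $O(1/\nu)$, which suffices when $q=0$. Let $q>0$.

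After a cell is rescaled to $I^m$, every $f^{\gf(S,S',\chi)}$ belongs to a finite list of functions that does not depend on $\nu$. These functions lie in $L^q$, since they are compositions of $f$ with maps whose image measures have bounded densities. If the cell has $j$ factors that are reservoirs, then only $O(\nu^j)$ sets $S$ contribute. So on this cell $f_\nu$ is a linear combination of the listed functions, with coefficients $O(\nu^j)$.

For $j\ge1$, the cells with $j$ such factors have total measure $O(\nu^{-j})$. Their contribution to $\norm{f_\nu-f_y}$ is thus $O(\nu^{jq-j})$, which tends to $0$ because $q<1$. The remaining cells, with $j=0$, contribute $O(1/\nu)$.

Letting first $\nu\to\infty$ and then $\gd\to0$, we obtain $f_y\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
\step{Step 1: $M\cap L^1$ is dense in $M$.}
Let $f\in M$, and choose the $y_{i,s}$ independently and uniformly in $B_{N,i}$. Then
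\[
\mathbb E\norm{f_y-f}\le m!\,N^m\sum_C\int_{C\times C}\omega\bigl(|f(x)-f(x')|\bigr)\,dx\,dx',
\]
where $C$ runs over the $N^m$ cubes of the partition. The right side tends to $0$ as $N\to\infty$ if $f$ is continuous. It is subadditive in $f$ and at most $2\,m!\norm f$, so the same holds for every $f$. By Lemma~\ref{Lsample}, the step functions in $M$ are dense in $M$.

\step{Step 2: the system is hereditary.}
The space $M\cap L^1$ is closed in $L^1$ and invariant. By (i), it equals $M^1(U)$ for a system $U$.

Let $u\in U_l$, and let $g_1,\dots,g_l\in E_N$ be arbitrary. Choose step functions $h_j$ with $\int h_j=0$ and $h_j(x)=g_j(2x)$ for $x<\frac12$. Then $f=\Phi_u(h_1,\dots,h_l)\in M$. If $2y_{i,s}\in B_{N,i}$ for all $i$ and $s$, then $f_y=\Phi_u(g_1,\dots,g_l)$. So this function lies in $M$, by Lemma~\ref{Lsample}.

Given an injection $\gb:[k]\to[l]$, take $g_j=1$ for all $j$ outside the image of $\gb$. We obtain $\Phi_{\gb^*u}(g_{\gb(1)},\dots,g_{\gb(k)})\in M$. Thus $\gb^*u\in U_k$, and $U$ is hereditary.

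\step{Step 3: $M^q(U)\cap L^1=M^1(U)$ for every hereditary $U$.}
The inclusion $\subseteq$ follows from \eqref{DH}. For the converse, \eqref{expand} shows that it suffices to consider $f=\Phi_u(g_1,\dots,g_l)$ with $u\in U_l$.

In $(D_kf)_\iota$, the term of $\Phi_u$ indexed by $\kappa\in\cJ_l$ survives only if $\iota=\kappa\circ\gb$ for some injection $\gb:[k]\to[l]$. It then equals $u_\kappa c_\gb$. Here $c_\gb$ is the product of $\prod_j\bigl(g_{\gb(j)}(y_j)-g_{\gb(j)}(y_j')\bigr)$ and the average, over all assignments of distinct coordinates of $z$ to the remaining $g_i$, of the product of their values. Since $c_\gb$ does not depend on $\iota$ or $\kappa$, we get
\[
D_kf=\sum_\gb c_\gb\,\gb^*u\in U_k .
\]

By Steps 2 and 3, the closed invariant subspaces $M$ and $M^q(U)$ have the same intersection with $L^1$. By Step 1, applied to both of them, they are equal. Step 3 and (i) also show that $U$ is unique.
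\end{proof}

\appendix

\section{Inequalities for a matching polynomial}

Let $F_0$ be a graph with $n$ vertices, none of them isolated. Given vertex weights $b_v$ and edge weights $\kappa_{uv}\ge0$, define $c_k$ by
\begin{equation}\label{match}
\sum_kc_kt^k=\sum_H\prod_{uv\in H}(-\kappa_{uv}t^2)\prod_{v\notin V(H)}(1+b_vt),
\end{equation}
where $H$ runs over the matchings of $F_0$. Note that $c_2=e_2(b)-\sum\kappa_{uv}$.

\begin{lemma}\label{Lmatch}
Let $0<\theta\le1$, and let $(b_v)$ be a positive multiple of $(\langle d_v\rangle)$, where $\langle d\rangle=1+\theta+\dots+\theta^{d-1}$. Suppose that $c_2=0$.
\begin{enumerate}
\item[(i)] If $n\ge3$, then $c_3<0$.
\item[(ii)] If $n\ge22$, then $c_4<0$.
\item[(iii)] If $F_0=\sK_n$ with $n\ge4$, and all $\kappa_{uv}$ are equal, then $c_4<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an edge $uv$, let $b'$ be the vector of the other vertex weights, and let $R_{uv}=e_1(b')>0$. Then
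\[
e_2(b)R_{uv}-e_3(b)=(b_u+b_v)\bigl(R_{uv}^2-e_2(b')\bigr)+\bigl(R_{uv}e_2(b')-e_3(b')\bigr)>0 .
\]
Since $\sum\kappa_{uv}=e_2(b)$, it follows that $c_3=e_3(b)-\sum\kappa_{uv}R_{uv}<0$.

(iii) Here all $b_v$ equal some $b$, and $\kappa_{uv}=b^2$. So $c_4=\binom n4b^4(1-6+3)<0$.

(ii) We first use the argument of Motzkin and Straus \cite{MS}. If weight is moved between two edges with a common vertex, then $c_2$ is unchanged and $c_4$ changes affinely. Hence, without decreasing $c_4$, we may assume that the edges of positive weight form a matching.

Normalize so that $\sum b_v=1$. Then \eqref{match} factors as $\prod_i(1+a_it+z_it^2)$. There is one factor for each edge of the matching and one for each remaining vertex; call these sets of one or two vertices \emph{groups}. The number $a_i$ is the total vertex weight of the $i$th group, so $\sum a_i=1$.

The condition $c_2=0$ says that $\sum z_i=-e_2(a)$. Therefore
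\begin{align*}
c_4&=e_4(a)+\sum_iz_i\bigl(e_2(a)-a_i(1-a_i)\bigr)+e_2(z)\\
&=e_4(a)-\tfrac12e_2(a)^2-\sum_i\bigl(z_ia_i(1-a_i)+\tfrac12z_i^2\bigr)\\
&\le e_4(a)-\tfrac12e_2(a)^2+\tfrac12\sum_ia_i^2(1-a_i)^2 .
\end{align*}
By Newton's identities, $24e_4(a)-12e_2(a)^2=-2+8\sum a_i^3-6\sum a_i^4$. Hence
\[
12c_4\le-1+\sum_i(6a_i^2-8a_i^3+3a_i^4).
\]
We have
\[
6a^2-8a^3+3a^4=0.523\,a+(a-0.1)\cdot a(3a^2-7.7a+5.23),
\]
and $0\le a(3a^2-7.7a+5.23)\le1.07$ on $[0,1]$. Thus
\begin{equation}\label{last}
12c_4\le-0.477+1.07\sum_i(a_i-0.1)_+ .
\end{equation}

Suppose that exactly $j$ groups have $a_i>0.1$, and let $S$ be their union. The sum in \eqref{last} is $b(S)-j/10$, where $b(S)=\sum_{v\in S}b_v$. It suffices to show that this is at most $0.442$. This is clear if $j=0$ or $j\ge6$, so let $1\le j\le5$.

Put $s=|S|\le2j$. For any vertex $v$, let $d_v'$ be the number of its neighbours across the cut between $S$ and its complement. Then
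\[
\langle d_v\rangle\le s-1+\theta^{s-1}d_v'\quad(v\in S),
\qquad
\langle d_v\rangle\ge\theta^{s-1}d_v'\quad(v\notin S),
\]
where the second inequality uses $d_v'\le s$. Summing, we obtain
\[
\sum_{v\in S}\langle d_v\rangle\le s(s-1)+\sum_{v\notin S}\langle d_v\rangle .
\]
The last sum is at least $n-s\ge22-2j$. Consequently,
\[
b(S)\le\frac{2j(2j-1)+(22-2j)}{2j(2j-1)+2(22-2j)} .
\]
For $j=1,\dots,5$, the right side equals $\frac{22}{42}$, $\frac{30}{48}$, $\frac{46}{62}$, $\frac{70}{84}$ and $\frac{102}{114}$. In each case $b(S)-j/10<0.442$, and \eqref{last} gives $c_4<0$.
\end{proof}

\end{document}
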